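\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\inn}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Spin model angle operators and principal graphs:\\ a finite dimensional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery proved that the spectrum of the rescaled angle operator of a spin model subfactor contains the spectrum of $\Gamma\Gamma^*$, where $\Gamma$ is the principal graph, with equality exactly in the amenable case. We give a short proof from one trace identity and one Cauchy--Schwarz estimate for finite matrices. The same argument bounds the distance between the two spectra when the subfactor is not amenable.
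\end{abstract}

\vspace{7mm}

A subfactor $N\subset M$ of finite index generates a tower $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$ \cite{Jon83}. Its principal graph $\Gamma$ records how the finite dimensional algebras $N'\cap M_n$ sit inside one another. We refer to \cite{JS97} for this background. Every $Q\times Q$ complex Hadamard matrix produces a hyperfinite subfactor of index $Q$, whose principal graph is usually hard to find. In \cite{Jon99}, Jones described the relative commutants of such a subfactor as the fixed vectors of an angle operator. The angle operator $\theta_u$ acts on the spaces $P^{Spin}_{k,+}=(\mathbb C^Q)^{\otimes k}$, and we write $X_k$ for the restriction of $Q\theta_u$ to the $k$th of them.

In \cite[Theorem 2.9]{Mon21}, Montgomery showed that the other eigenvalues also carry information about the graph:
$$\sigma(\Gamma\Gamma^*)\subset\overline{\bigcup_k\sigma(X_k)},\quad\text{with equality if and only if $N\subset M$ is amenable.}$$
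He deduced that the Petrescu and Paley type $II$ subfactors have infinite depth. Bisch and Nicoara have since shown that many of these have principal graph $A_\infty$ \cite{BN26a,BN26b}. Montgomery's proof takes place in the algebra $C^*(M,e_N,JMJ)$. He evaluates Popa's trace on the powers of the angle operator, using two auxiliary families of diagrammatic operators and an averaging estimate. Equality of the spectra then comes from Popa's theorem that this algebra is simple in the amenable case \cite{Pop99}.

We replace these steps by two facts about the matrices $X_k$. First, summing a partition function on a torus by rows and by columns shows that the eigenvalue distribution of $X_k$ converges to the spectral measure of $\Gamma\Gamma^*$. This gives the inclusion. Second, an eigenvector of $X_k$, tensored with an eigenvector of $X_l$ whose eigenvalue is close to $Q$, is an approximate eigenvector of $X_{k+l}$. If $\norm{\Gamma}^2=Q$, these vectors fill a positive proportion of the space as $l\to\infty$, so every eigenvalue of $X_k$ is visible in the limit distribution. This gives equality. For an arbitrary Hadamard matrix it places the two spectra within distance $\sqrt{2Q(Q-\norm{\Gamma}^2)}$ of each other.

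The first fact is essentially due to Banica. The trace identity is his duality formula \cite[Theorem 4.4]{Ban14}, and the convergence appears in Ces\`aro form in \cite[Proposition 3.3]{Ban14}, where it is deduced from the theory of idempotent states \cite{BFS12}. We prove both directly. The unitaries $V_k$ below, together with a limit of powers of the angle operator, are used in \cite[Section 4]{BN26a} to bound the trace of the rotation. The second fact is modelled on Fell's absorption principle and on Kesten's amenability criterion, for whose quantum group form see \cite{Ban99}. Our contribution is to carry out this step by counting vectors in finite dimensions, so that no quantum group or $C^*$-completion has to be constructed. From subfactor theory we use the standard description of $\Gamma$ and two results which \cite{Mon21} also takes as its starting point: Jones' theorem on fixed vectors, and Popa's characterization of amenability by $\norm{\Gamma}^2=Q$.

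\section{Preliminaries}

We write $\Tr$ for the trace of an operator on a finite dimensional Hilbert space and $\tr$ for the normalized trace. Spins range over $\{1,\dots,Q\}$, and $\hat 1,\dots,\hat Q$ is the standard basis of $\mathbb C^Q$.

\begin{defn}(\cite{JS97}, \cite{Jon99})
Let $H$ be a $Q\times Q$ complex Hadamard matrix, so that $\abs{H_{ia}}=1$ and $HH^*=QI$. Let $u$ denote $H$ regarded as a $2$-box of the spin planar algebra. The algebras $P_k=P^{Spin}_{k,+}$ form the tower of basic constructions of $\mathbb C\subset\Delta_Q$, where $\Delta_Q$ is the diagonal algebra. Thus $P_{2r}=M_{Q^r}(\mathbb C)$ and $P_{2r+1}=M_{Q^r}(\mathbb C)\otimes\Delta_Q$. The spin basis identifies $P_k$ with the Hilbert space $(\mathbb C^Q)^{\otimes k}$, whose inner product is a multiple of the tracial one. Iterating the basic construction horizontally on the commuting square
$$\begin{array}{ccc}\Delta_Q&\subset&M_Q(\mathbb C)\\ \cup&&\cup\\ \mathbb C&\subset&H\Delta_QH^*\end{array}$$
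gives compatible trace preserving embeddings $\psi_u\colon P_k\to P_{k+1}$. The \textit{spin model subfactor} is $N=\psi_u(M)\subset M=(\bigcup_kP_k)''$. It is hyperfinite of index $Q$, and it is irreducible, hence extremal.
\end{defn}

\begin{defn}\label{angle}(\cite{Jon99}; we follow the conventions of \cite[Definition 1.17]{Mon21})
The \textit{angle operator} $\theta_u$ acts on $P_k$ as $Q^{-1}X_k$, where $X_k$ is the annular tangle with $2k$ radial strings crossed by two concentric circles. The inner circle is oriented counterclockwise and the outer one clockwise. For $k=0$ each circle contributes $\sqrt Q$, so $X_0=Q$. For $k\ge1$ the tangle is evaluated by summing over spins on its shaded regions, with the following weights.
\begin{enumerate}
\item[(i)] At a crossing, let $i$ be the spin to the right of the oriented circle and $a$ the spin to its left. The weight is $H_{ia}$ if the circle passes $i$ before $a$, and $\overline{H_{ia}}$ otherwise.
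\item[(ii)] Each of the $3k$ shaded regions contributes $Q^{-1/2}$, and each of the $k$ shaded intervals of the outer boundary contributes $Q^{1/2}$.
\end{enumerate}
\end{defn}

We first put this definition in matrix form. Let $p_{ij}\in M_Q(\mathbb C)$ be the projection onto the unit vector $Q^{-1/2}(\overline{H_{ia}}H_{ja})_a$, so that
\begin{equation}\label{p}
(p_{ij})_{ab}=Q^{-1}\,\overline{H_{ia}}\,H_{ja}\,H_{ib}\,\overline{H_{jb}}.
\end{equation}
These vectors form an orthonormal basis when either $i$ or $j$ is held fixed. Hence $\sum_jp_{ij}p_{i'j}=\delta_{ii'}1$, and the block matrix $U=\sum_{i,j}e_{ij}\otimes p_{ij}$ is unitary. Number the tensor factors of $\mathbb C^Q\otimes P_k$ by $0,1,\dots,k$. Let $U_{0,r}$ be $U$ acting on factors $0$ and $r$, and let $\Tr_0$ be the partial trace over factor $0$, that is, the sum of the $Q$ diagonal blocks.

\begin{prop}\label{matrix}
Let $V_k$ be the unitary $U_{0,1}U_{0,2}\cdots U_{0,k}$, with $V_0=1$. Then $X_k=\Tr_0(V_k)$ and $0\le X_k\le Q$. For $k\ge1$,
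\begin{equation}\label{X}
X_k=\sum_{i_1,\dots,i_k}p_{i_1i_2}\otimes p_{i_2i_3}\otimes\cdots\otimes p_{i_ki_1}.
\end{equation}
\end{prop}

\begin{proof}
The case $k=0$ is clear. Otherwise call the input spins $b_r$, the spins between the circles $i_r$, and the output spins $a_r$, where $r\in\mathbb Z/k$. The tangle is a cyclic chain of $k$ pieces, drawn here with the input at the top:
$$\begin{tikzpicture}[baseline=-.5ex,xscale=1.1,yscale=.6]
\fill[gray!30] (-.5,.5) rectangle (.5,1.5);
\fill[gray!30] (-.5,-1.5) rectangle (.5,-.5);
\fill[gray!30] (-1.5,-.5) rectangle (-.5,.5);
\fill[gray!30] (.5,-.5) rectangle (1.5,.5);
\draw (-.5,-1.5)--(-.5,1.5);
\draw (.5,-1.5)--(.5,1.5);
\draw[->] (-1.5,.5)--(1.6,.5);
\draw[<-] (-1.6,-.5)--(1.5,-.5);
\node at (0,1) {$b_r$};
\node at (0,-1) {$a_r$};
\node at (-1,0) {$i_r$};
\node at (1,0) {$i_{r+1}$};
\end{tikzpicture}
\qquad
H_{i_rb_r}\,\overline{H_{i_{r+1}b_r}}\;H_{i_{r+1}a_r}\,\overline{H_{i_ra_r}}=Q\,(p_{i_ri_{r+1}})_{a_rb_r}.$$
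The product on the right is the weight given by rule (i). Rule (ii) contributes $Q^{-k}$ in total, and \eqref{X} follows. Block multiplication shows that the right side of \eqref{X} is $\Tr_0(V_k)$. It is positive because it is a sum of projections. Its norm is at most $Q$ because it is a sum of $Q$ blocks of a unitary.
\end{proof}

We regard the principal graph $\Gamma$ of $N\subset M$ as a matrix with rows indexed by the even vertices and columns by the odd vertices. One always has $\norm{\Gamma}^2\le Q$. The next two theorems are the results we quote. The first is Ocneanu compactness in the form given by Jones. A proof in coordinates can be found in \cite[Section 3]{BN26b}.

\begin{thm}\label{jones}\textup{(\cite[Section 2.11]{Jon99}, \cite[Section 5.7]{JS97})}
For $n\ge1$, the space of fixed vectors of $\theta_{u^*}$ in $P_n$ has dimension $\dim(N'\cap M_{n-1})$. Here $\theta_{u^*}$ is the angle operator of the Hadamard matrix $H^*$.
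\end{thm}

\begin{thm}\label{popa}\textup{(\cite{Pop94}, \cite{Pop99})}
For an extremal finite index inclusion of hyperfinite $II_1$ factors, amenability is equivalent to the equality $\norm{\Gamma}^2=[M:N]$.
\end{thm}

Let $*$ be the root of $\Gamma$, and define a state on $C([0,Q])$ by $\phi(f)=\inn{f(\Gamma\Gamma^*)\delta_*}{\delta_*}$. Its moments count closed walks at the root, so
\begin{equation}\label{moments}
\phi(x^n)=\dim(N'\cap M_{n-1}),\qquad n\ge0.
\end{equation}
It is well known that the root sees the whole spectrum. We include the argument.

\begin{lem}\label{faithful}
If $f\in C([0,Q])$ is nonnegative and $\phi(f)=0$, then $f$ vanishes on $\sigma(\Gamma\Gamma^*)$.
\end{lem}

\begin{proof}
The even vertices are the classes of irreducible $N$-$N$ bimodules occurring in tensor powers of the self-conjugate bimodule $\rho=L^2(M)$. The root is the trivial bimodule, and $\Gamma\Gamma^*$ is the multiplicity matrix of $\beta\mapsto\beta\otimes_N\rho$ \cite{Bis97}. Let $\Lambda_\alpha$ be the multiplicity matrix of $\beta\mapsto\alpha\otimes_N\beta$. The permutation $\beta\mapsto\overline\beta$ carries $\Gamma\Gamma^*$ to $\Lambda_\rho$, so $\Lambda_\rho$ is bounded. For an even vertex $\alpha\subset\rho^{\otimes m}$, the entries of $\Lambda_\alpha$ lie between $0$ and those of $\Lambda_\rho^m$, so $\Lambda_\alpha$ is bounded too. It commutes with $\Gamma\Gamma^*$ by associativity.

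The hypothesis gives $f(\Gamma\Gamma^*)\delta_*=0$. Hence $f(\Gamma\Gamma^*)\delta_\alpha=\Lambda_\alpha f(\Gamma\Gamma^*)\delta_*=0$ for every $\alpha$, and $f(\Gamma\Gamma^*)=0$.
\end{proof}

\section{Computation of the spectrum}

We begin with the limit distribution of the eigenvalues of $X_k$.

\begin{prop}\label{limit}\textup{(cf.\ \cite{Ban14})}
For every $f\in C([0,Q])$ we have $\lim_{k\to\infty}\tr f(X_k)=\phi(f)$.
\end{prop}

\begin{proof}
Let $p'_{ab}$ and $X'_n$ be the matrices built from $H^T$ in place of $H$. Formula \eqref{p} gives $(p'_{ab})_{ij}=(p_{ij})_{ab}$. Let $n,k\ge1$, and let $a$ and $i$ run over all maps $\mathbb Z/n\times\mathbb Z/k\to\{1,\dots,Q\}$. By \eqref{X},
\begin{align*}
\Tr(X_k^n)&=\sum_{a,i}\prod_{s,r}\big(p_{i(s,r),\,i(s,r+1)}\big)_{a(s,r),\,a(s+1,r)}\\
&=\sum_{a,i}\prod_{s,r}\big(p'_{a(s,r),\,a(s+1,r)}\big)_{i(s,r),\,i(s,r+1)}=\Tr\big((X'_n)^k\big).
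\end{align*}
Divide by $Q^k$. Since $0\le Q^{-1}X'_n\le1$, we get
$$\tr(X_k^n)=\Tr\big((Q^{-1}X'_n)^k\big)\longrightarrow\dim\ker(1-Q^{-1}X_n')\qquad(k\to\infty).$$
The matrix $Q^{-1}X'_n$ is the entrywise conjugate of $\theta_{u^*}|_{P_n}$, so the limit is $\phi(x^n)$ by Theorem \ref{jones} and \eqref{moments}. Thus the states $f\mapsto\tr f(X_k)$ converge to $\phi$ on polynomials, and therefore on $C([0,Q])$.
\end{proof}

The next lemma carries an eigenvalue of $X_k$, up to a controlled error, to all higher levels.

\begin{lem}\label{tensor}
Let $\eta\in P_k$ and $\xi\in P_l$ be unit vectors with $X_k\eta=\lambda\eta$ and $X_l\xi=t\xi$. Then
$$\norm{(X_{k+l}-\lambda)(\eta\otimes\xi)}^2\le2Q(Q-t).$$
\end{lem}

\begin{proof}
Write $V_{k+l}=VW$ with $V=U_{0,1}\cdots U_{0,k}$ and $W=U_{0,k+1}\cdots U_{0,k+l}$. Then $\Tr_0(V)=X_k\otimes1$ and $\Tr_0(W)=1\otimes X_l$. With $\zeta=\eta\otimes\xi$ we have
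$$(X_{k+l}-\lambda)\zeta=\Tr_0\big(V(W-1)\big)\zeta.$$
This is a sum of $Q$ vectors, the $i$th of which is the $\hat\imath$ component of $V(W-1)(\hat\imath\otimes\zeta)$. Since $V$ and $W$ are unitary, the Cauchy--Schwarz inequality gives
\[
\norm{(X_{k+l}-\lambda)\zeta}^2\le Q\sum_{i=1}^Q\norm{(W-1)(\hat\imath\otimes\zeta)}^2
=Q\big(2Q-2\operatorname{Re}\inn{\Tr_0(W)\zeta}{\zeta}\big)=2Q(Q-t).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $\Sigma=\sigma(\Gamma\Gamma^*)$ and $S=\overline{\bigcup_k\sigma(Q\theta_u|_{P^{Spin}_{k,+}})}$. Then $\Sigma\subset S$, and $\Sigma=S$ if and only if $N\subset M$ is amenable. Moreover, in all cases
\begin{equation}\label{distance}
\dist(\lambda,\Sigma)\le\sqrt{2Q\big(Q-\norm{\Gamma}^2\big)}\qquad\text{for every }\lambda\in S.
\end{equation}
\end{thm}

\begin{proof}
The function $h=\dist(\,\cdot\,,S)$ satisfies $h(X_k)=0$ for all $k$. So $\phi(h)=0$ by Proposition \ref{limit}, and $\Sigma\subset S$ by Lemma \ref{faithful}.

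By continuity it suffices to prove \eqref{distance} when $X_k\eta=\lambda\eta$ for some $k$ and some unit vector $\eta$. Define continuous functions on $[0,Q]$ by
$$f(x)=\dist(x,\Sigma),\qquad g(t)=\max\Big\{0,\ f(\lambda)-\sqrt{2Q(Q-t)}\Big\}.$$
Let $\xi$ be a unit eigenvector of $X_l$ with eigenvalue $t$, and put $\zeta=\eta\otimes\xi$. We have $f\ge0$ and $f(x)\ge f(\lambda)-\abs{x-\lambda}$, so functional calculus and Lemma \ref{tensor} give
$$\inn{f(X_{k+l})\zeta}{\zeta}\ \ge\ \max\big\{0,\ f(\lambda)-\norm{(X_{k+l}-\lambda)\zeta}\big\}\ \ge\ g(t).$$
Sum over an orthonormal basis of eigenvectors $\xi$ of $X_l$. The vectors $\eta\otimes\xi$ are orthonormal and $f(X_{k+l})$ is positive, so $\Tr f(X_{k+l})\ge\Tr g(X_l)$. In terms of normalized traces,
$$\tr g(X_l)\le Q^k\,\tr f(X_{k+l}).$$
Let $l\to\infty$ with $k$ fixed. Proposition \ref{limit} gives $\phi(g)\le Q^k\phi(f)$, and $\phi(f)=0$ because $f$ vanishes on $\Sigma$. By Lemma \ref{faithful}, $g$ vanishes on $\Sigma$, and in particular at $\norm{\Gamma}^2=\max\Sigma$. This is \eqref{distance}.

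If $\norm{\Gamma}^2=Q$, then \eqref{distance} gives $S\subset\Sigma$. If $\norm{\Gamma}^2<Q$, then the eigenvalue $Q$ of $X_0$ lies in $S$ but not in $\Sigma$. Hence $\Sigma=S$ exactly when $\norm{\Gamma}^2=Q$, which is amenability by Theorem \ref{popa}.
\end{proof}

\section{Applications}

The proof of the main theorem is complete. We now recover two other results of \cite{Mon21}. The first is the test for infinite depth, which no longer needs Theorem \ref{popa} or any other part of the theory of amenability.

\begin{prop}
If some $X_k$ has an eigenvalue which is not an algebraic integer, then $N\subset M$ has infinite depth.
\end{prop}

\begin{proof}
If $\Gamma$ is finite, then $\norm{\Gamma}^2=Q$ by the Perron--Frobenius theorem. By \eqref{distance}, every eigenvalue of $X_k$ is then an eigenvalue of the finite integer matrix $\Gamma\Gamma^*$.
\end{proof}

\begin{exmp}
Montgomery computed that $X_2$ has the eigenvalue $1/49$ for each of Petrescu's matrices of order $7$, and the eigenvalue $16q/(q+1)^2$ for the Paley type $II$ matrix of order $2(q+1)$ \cite[Examples 3.3 and 3.4]{Mon21}. These rational numbers are not integers, so the proposition applies.
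\end{exmp}

The second is the trace formula \cite[Proposition 2.8]{Mon21}, which is the main step of the original proof and here becomes a consequence of Proposition \ref{limit}. Let $J$ be the canonical conjugation on $L^2(M)$ and let $L=\Delta_Q'\cap M$. Let $e_N$ and $e_L$ be the projections onto $L^2(N)$ and $L^2(L)$. The operator $\Theta_u=e_Ne_Le_N$ satisfies $\Theta_u\psi_u=\psi_u\theta_u$, which is the origin of the name angle operator (\cite{Jon99}, \cite[Section 1]{Mon21}). Popa proved in \cite{Pop99} that $\mathcal C=C^*(M,e_N,JMJ)$ has exactly one tracial state $\tau$.

\begin{prop}
We have $\Theta_u\in\mathcal C$ and $\tau(\Theta_u^n)=Q^{-n-1}\dim(N'\cap M_{n-1})$ for $n\ge1$.
\end{prop}

\begin{proof}
If $q_1,\dots,q_Q$ are the minimal projections of $\Delta_Q$, then $e_L=\sum_iq_iJq_iJ$. Hence $\Theta_u\in\mathcal C$.

Let $F_k$ be the projection of $L^2(M)$ onto $P_k$, and let $\omega$ be a weak$^*$ cluster point of the states $\omega_k(T)=\tr(F_kT|_{P_k})$ on $\mathcal C$. The matrix blocks of $P_k$ have equal sizes and equal weights, so $\omega_k(x)=\omega_k(Jx^*J)$ is the trace of $x$ for every $x\in M$. The commuting square condition gives $e_NP_k=\psi_u(P_{k-1})\subset P_k$, so $F_k$ commutes with $e_N$. It also commutes with $P_j$ and $JP_jJ$ when $j\le k$. Therefore $\omega(yT)=\omega(Ty)$ for all $T\in\mathcal C$ whenever $y$ is $e_N$ or lies in some $P_j$ or $JP_jJ$.

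For $y=x$ or $y=JxJ$ with $x\in M$, the Cauchy--Schwarz inequality bounds both $\abs{\omega(yT)}$ and $\abs{\omega(Ty)}$ by $\norm{x}_2\norm{T}$. So the identity extends to $y\in M\cup JMJ$ by density. It then holds on a generating set of $\mathcal C$, and hence $\omega=\tau$.

Finally, $\Theta_u|_{P_{k+1}}$ is unitarily equivalent to the direct sum of $Q^{-1}X_k$ and a zero matrix. Thus $\omega_{k+1}(\Theta_u^n)=Q^{-n-1}\tr(X_k^n)$, and the formula follows from Proposition \ref{limit} and \eqref{moments}.
\end{proof}

\end{document}
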